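# A gap above slope seven for Siegel modular forms of genus six

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that every Siegel cusp form of genus six and slope less than $64/9$ is divisible by the weight 14 form of Dittmann, Salvati Manni and Scheithauer. Hence the moving slope of $\mathcal A_6$ lies between $7+\frac19$ and $7+\frac16$. This strengthens Wang's slope theorem, and the proof does not use his computer calculation. The same method proves Donagi's tetragonal conjecture in genus seven.

## 1. Introduction

For a nonzero scalar modular form $G$ for $\mathrm{Sp}_{12}(\mathbb Z)$, let $k$ be its weight and $b$ its order along the boundary divisor $D$. Its slope is $k/b$. Write $M_k[b]$ for the space of forms of weight $k$ and order at least $b$. The moving slope $\sigma$ is the infimum of the slopes of divisors on $\mathcal A_6^{\rm Perf}$ whose linear systems have positive dimension and no fixed component.

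**Known results.**

- Farkas and Verra [FV2] proved $k/b\ge 53/10$. The recent bound of Bakker and Grushevsky [BG], valid in every genus, is below $5$ in genus six.
- Dittmann, Salvati Manni and Scheithauer [DSS] constructed a form $F$ with $(k,b)=(14,2)$.
- Grushevsky, Ibukiyama, Mondello and Salvati Manni [GIMS, §5.6, Cor. E] proved that the divisor $E$ of $F$ is prime and reduced. They also obtained $\sigma\le 43/6$ conditionally.
- Wang [W, Thms. 1.1–1.3] proved that $k\ge 7b$, with equality only for scalar multiples of powers of $F$. He deduced that $\kappa(\mathcal A_6)=0$, that $\mathcal A_6$ has a unique minimal model $Y$, and that $7<\sigma\le 43/6$.

Wang's proof depends on a computer calculation with theta jets. His inequality $\sigma>7$ comes from the minimal model program and gives no explicit gap.

**New results.**

**Theorem A.** *If $G$ is not divisible by $F$, then $9k\ge 64b$. In general, $G$ is divisible by $F^j$ for some integer $j\ge (64b-9k)/2$. In particular,*
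$$7+\tfrac19\le\sigma\le 7+\tfrac16 .$$

The upper bound is Wang's, and we do not determine $\sigma$ exactly. Theorem A contains Wang's slope theorem and its equality case, because division by $F$ does not change $k-7b$. It also makes two of his structural results explicit.

**Corollary.**

1. *For $\ell\ge0$, the $\mathbb C[F]$-module $\bigoplus_m M_{7m+\ell}[m]$ is generated in degrees $m\le 9\ell$.*
2. *The minimal model of $\mathcal A_6$ is $Y\cong\operatorname{Proj}\bigoplus_{n\ge0}M_{64n}[9n]$.*

**Theorem B.** *Let $C$ be a smooth curve of genus seven with no $g^1_4$, and let $\eta$ be a nontrivial 2-torsion line bundle on $C$. Then $(C,\eta)$ is the only point in its fibre of the Prym map $\mathcal R_7\to\mathcal A_6$.*

Generic injectivity is due to Friedman and Smith [FS]. Radionov showed that the tetragonal locus is a component of the non-injectivity locus; see [Do, Thm. 6.5.2].

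**Method.** Following [W], we expand modular forms along the Prym locus and use the Nikulin pencils of Farkas and Verra. Apart from the upper bound for $\sigma$ and part 2 of the Corollary, we use only two results of [W]. They are stated in (P4) below, and neither involves a computer.

The new geometric input is that three branches of the Prym locus meet along the tetragonal divisor, by Donagi's construction. This forces extra vanishing of leading terms. We combine that vanishing with the integrality of divisor classes on the Prym moduli space.

## 2. Divisors on the Prym moduli space

Let $\mathscr A$ be the rank-one partial compactification of the moduli stack of principally polarized abelian sixfolds. Let $\mathbb E$ be its Hodge bundle and $\lambda=\det\mathbb E$. Then $K_{\mathscr A}=7\lambda-D$ and $\Omega_{\mathscr A}(\log D)=\operatorname{Sym}^2\mathbb E$. We write line bundles additively.

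Let $R$ be obtained from the space $\overline{\mathcal R}_7$ of stable Prym curves by deleting all boundary divisors except $\Delta_0'$ and $\Delta_0^{\rm ram}$. Denote their classes by $\delta'$ and $\delta^r$.

We freely delete closed subsets of codimension at least two from $R$. In particular, we take $R$ smooth, with all its curves free of automorphisms. Further deletions do not change its Picard group, its fundamental group, or sections of vector bundles. We write $P:R\to\mathscr A$ for the Prym map. We ignore the automorphism $-1$, which acts trivially on $\lambda$ and on $\operatorname{Sym}^2\mathbb E$.

Let $\lambda_7$ be the Hodge class of the genus seven curve. Write $\lambda$ also for $P^*\lambda$, and put $K=P^*K_{\mathscr A}$. Equalities of classes are in $\operatorname{Pic}(R)_{\mathbb Q}$. We use the following facts.

**(P1)** [FL, FGSV] One has
$$K_R=13\lambda_7-2\delta'-3\delta^r,\qquad \lambda=\lambda_7-\tfrac14\delta^r,\qquad P^*D=\delta'.$$
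The map $\overline{\mathcal R}_7\to\overline{\mathcal M}_7$ has degree $2^{14}-1$, and $\Delta_0^{\rm ram}$ has degree $2^{12}$ over $\Delta_0$. On $R$, the class $\delta_0$ pulls back to $\delta'+2\delta^r$.

**(P2)** [Pu] The rational Picard group of $\mathcal R_7$ is generated by $\lambda_7$.

**(P3)** [FV1] Pencils on Nikulin surfaces give complete families $B\cong\mathbb P^1$ of Prym curves through a general point of $\mathcal R_7$. They have $(\lambda_7,\delta',\delta^r)\cdot B=(8,44,8)$ and meet no other boundary divisor.

**(P4)** [W, Prop. 3.3, Lemma 9.2] Along a general $B$, the Prym map is an immersion with conormal bundle $\mathcal O(2)^{\oplus3}$. At a general point of $R$, the conormal space is a net of quadrics in $\mathbb P^5$ whose discriminant is a smooth plane sextic.

**(P5)** [HM] The reduced tetragonal divisor on $\overline{\mathcal M}_7$ has class $15\lambda_7-2\delta_0-\cdots$. Its preimage $T\subset R$ therefore has class
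$$T=15\lambda_7-2\delta'-4\delta^r=4K-K_R .$$

For a class $\Lambda=a\lambda_7-y\delta'-c\delta^r$, put
$$a(\Lambda)=a,\qquad y(\Lambda)=y,\qquad \nu(\Lambda)=\Lambda\cdot B=8a-44y-8c,\qquad \varphi=3y+\nu .$$
The values we need are:

| class | $a$ | $y$ | $\nu$ |
|---|---|---|---|
| $\lambda$ | $1$ | $0$ | $6$ |
| $\delta'$ | $0$ | $-1$ | $44$ |
| $K$ | $7$ | $1$ | $-2$ |
| $T$ | $15$ | $2$ | $0$ |

**Lemma 2.1.** *On line bundles, $a$, $y$ and $\nu$ take integer values.*

*Proof.* A line bundle on $R$ extends to the smooth stack of stable Prym curves. Its degree on $B$ is an integer.

Let $\mathcal M'$ be the stack of irreducible stable one-pointed curves of genus six. Attach to such a curve a fixed elliptic tail carrying a nontrivial 2-torsion bundle. This maps $\mathcal M'$ to the stack of Prym curves. The image meets only $\Delta_0'$ and one boundary divisor over $\Delta_1$, and these pull back to $\delta_0$ and $-\psi$.

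So our line bundle pulls back to $a\lambda_6-y\delta_0+u\psi$ for some $u$, where $\lambda_6$ is the Hodge class of $\mathcal M'$. By [AC], the classes $\lambda_6,\delta_0,\psi$ form a $\mathbb Z$-basis of $\operatorname{Pic}(\mathcal M')$. ∎

**Lemma 2.2.** *An effective divisor $\Delta$ on $R$ has the following properties.*

1. *$a\ge0$, $\nu\ge0$ and $y+\nu/44\ge0$.*
2. *If $y=0$, then $\nu\ge\frac{56}{15}a$.*
3. *If $\Delta\ne0$, then $\varphi(\Delta)>0$.*
4. *If $\nu<44$, then $y\ge0$. If moreover $\Delta$ contains $T$, then $y\ge2$.*

*Proof.* We have $\nu\ge0$ because the curves $B$ form a covering family.

Suppose first that $\Delta$ is prime and is not a boundary divisor. Replace it by a multiple. By (P2), it is then cut out on $\mathcal R_7$ by a section of $a\lambda_7$. Normalize the Satake compactification of $\mathcal M_7$ in $\mathbb C(\mathcal R_7)$. On this variety $\lambda_7$ is ample and the boundary has codimension at least two. Hence the section extends and $a>0$. Pulling it back to $\overline{\mathcal R}_7$ shows that $y,c\ge0$.

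The norm of this section is a section of $(2^{14}-1)a\lambda_7$ on $\overline{\mathcal M}_7$. It vanishes to order at least $2^{12}c$ on $\Delta_0$. The images of the curves $B$ form a covering family with $(\lambda_7,\delta_0)=(8,60)$. Therefore $8a\ge15c$.

The inequalities in (1), and $8a\ge15c$, also hold for $\delta'$ and $\delta^r$. They therefore hold for every effective divisor. This proves (1) and (2).

For (3), note that $\varphi\ge\frac{41}{44}\nu$ by (1), so we may assume $\nu=0$. Then $\Delta$ has no boundary component, so $a>0$. Now (1) and (2) give $y>0$.

Finally, (4) follows from (1) and Lemma 2.1, applied to $\Delta$ and to $\Delta-T$. ∎

**Lemma 2.3.** *$R$ has no connected étale double cover.*

*Proof.* Such a cover is given by a character $\chi:\Gamma_\eta\to\mathbb Z/2$. Here $\Gamma_\eta$ is the stabilizer of $\eta\in H_1(C,\mathbb F_2)$ in the mapping class group.

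Let $\tau_\gamma$ be the Dehn twist about a nonseparating curve $\gamma$. Since the cover is unramified along $\Delta_0'$, the character kills $\tau_\gamma$ when $[\gamma]\in\eta^\perp\setminus\{\eta\}$. Since it is unramified along $\Delta_0^{\rm ram}$, the character kills $\tau_\gamma^2$ when $[\gamma]\notin\eta^\perp$.

Thus $\chi$ kills every $\tau_\gamma^2$. These squares generate the level two subgroup [Hu]. So $\chi$ factors through the stabilizer of $\eta$ in $\mathrm{Sp}_{14}(\mathbb F_2)$.

That stabilizer is generated by the transvections $t_v$ with $v\in\eta^\perp$. Indeed, these act transitively on $\{x:\langle x,\eta\rangle=1\}$. If $\langle x,x'\rangle=1$, use $t_{x+x'}$; otherwise first apply $t_\eta$. The stabilizer of such an $x$ is $\mathrm{Sp}(\langle x,\eta\rangle^\perp)$, which is generated by transvections.

Finally, $t_\eta$ is the product of the other six transvections in any isotropic 3-space containing $\eta$. Hence $\chi$ is trivial. ∎

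## 3. Three branches along the tetragonal divisor

**Proposition 3.1.** *The divisor $T$ is irreducible. A general point $r_1\in T$ belongs to a triple $r_1,r_2,r_3$ of general points of $T$ with the same Prym variety and with the following properties.*

1. *There are analytic coordinates $(x_1,x_2,x_3,w,s)$ on the Siegel space, with $s\in\mathbb C^{17}$, in which $P$ maps the germ $(R,r_j)$ isomorphically onto*
$$S_j=\{w=0,\ x_i=0\text{ for }i\ne j\}.$$
*On $S_j$, the divisor $T$ is $x_j=0$.*
2. *Along $T$, the conormal vector $dw\in\operatorname{Sym}^2\mathbb E$ has rank at most four.*
3. *Monodromy in any dense open subset of $T$ interchanges $S_2$ and $S_3$.*

*Proof.* We use the tetragonal construction [Do] in terms of the Weyl group $W=W(D_4)$ acting on $V=\mathbb C^4$. Let $\mathcal H$ be the Hurwitz space of connected $W$-covers $X\to\mathbb P^1$ with 20 branch points and reflections as local monodromies. It has dimension 17 and is irreducible [Ka].

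Consider three orbits of $W$. The first is $\Omega_1=\{\pm e_i\}$. The others, $\Omega_2$ and $\Omega_3$, consist of the vectors $(\pm\frac12,\pm\frac12,\pm\frac12,\pm\frac12)$ with an even, respectively odd, number of minus signs.

The $W$-sets $\Omega_j$ and $\Omega_j/\pm$ define an étale double cover $\widetilde C_j\to C_j$ of a tetragonal curve of genus seven. Every connected étale double cover of a general tetragonal curve of genus seven arises in this way. So the three maps $p_j:\mathcal H\dashrightarrow T$ are dominant, and $T$ is irreducible. Since $\dim T=17$, the maps $p_j$ are generically étale.

*The Prym varieties agree.* To a $W$-lattice $L$ associate a local system off the branch points, and let $\underline L$ be its direct image on $\mathbb P^1$. The Prym lattice of $\widetilde C_j\to C_j$ is $H^1(\mathbb P^1,\underline{L_j})$ modulo torsion, where $L_j=\mathbb Z\Omega_j$.

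Each $L_j$ contains the root lattice $Q$ with index two, and each reflection fixes a vector of $\Omega_j$. Hence $\underline{L_j}/\underline Q$ is the constant sheaf $\mathbb Z/2$. As $H^1(\mathbb P^1,\mathbb Z/2)=0$, all three Prym lattices equal the image of $H^1(\mathbb P^1,\underline Q)$ in $(H^1(X)\otimes V)^W$. Their Hodge structures and polarizations are induced from this space. Thus the three local period maps agree on $\mathcal H$.

*The tangent spaces.* The common space of holomorphic one-forms is $H=\operatorname{Hom}_W(V,H^0(X,\omega_X))$. An element of $\operatorname{Sym}^2H$ gives a quadratic form on $V$ at each general point of $X$. The codifferential of $P$ is multiplication of one-forms [Be]. At $r_j$ it therefore evaluates this quadratic form on $\Omega_j$.

A quadratic form vanishing on $\Omega_1\cup\Omega_2\cup\Omega_3$ is zero. So the common kernel of the three codifferentials is the kernel of
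$$m:\operatorname{Sym}^2H^0(\mathcal V)\to H^0(\operatorname{Sym}^2\mathcal V).$$
Here $\mathcal V$ is the direct image of $\omega_{C_1}\otimes\eta$ on $\mathbb P^1$. It has rank four and degree two.

The bundle $\mathcal V$ is globally generated exactly when $H^0(C_1,g^1_4\otimes\eta)=0$. The degree zero bundles violating this condition include $\mathcal O$ and lie in a translate of the theta divisor. No such translate contains all 2-torsion points. So the condition holds for some $\eta\ne\mathcal O$, and hence at a general point of $\mathcal H$.

Thus $\mathcal V$ is $\mathcal O(1)^2\oplus\mathcal O^2$ or $\mathcal O(2)\oplus\mathcal O^3$. In either case $m$ maps a 21-dimensional space onto a 20-dimensional space. Its kernel is spanned by a quadric of rank at most four.

It follows that the three images of $dP$ span a space of dimension 20. Each image contains the image of the tangent space of $\mathcal H$ with codimension at most one. Therefore $P$ is immersive at each $r_j$, and the three directions transverse to $\mathcal H$ are independent.

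Write the period maps as $P_j(x_j,s)$, with $P_j(0,s)=P_0(s)$. For a complementary vector $n$, the map
$$(x,w,s)\longmapsto P_0(s)+\sum_j\bigl(P_j(x_j,s)-P_0(s)\bigr)+wn$$
gives the required coordinates. This proves (1) and (2).

Conjugation by $\operatorname{diag}(-1,1,1,1)$ induces an involution of $\mathcal H$. It preserves $p_1$ and interchanges $p_2$ and $p_3$. Irreducibility of $\mathcal H$ now gives (3). ∎

A non-tetragonal curve of genus seven has Clifford index three. Its bundle $\omega_C\otimes\eta$ is very ample, since a relation $\eta=\mathcal O(p+p'-q-q')$ would give a pencil of degree at most four. By [GL, Thm. 1], a very ample bundle of degree at least $2g+1-2h^1-\operatorname{Cliff}(C)$ is normally generated. Here that bound is $12$. So the Prym map of stacks is an immersion at every smooth non-tetragonal Prym curve.

By this fact, (P4) and Proposition 3.1, we may assume that $P$ is an immersion on all of $R$. Let $N^\vee$ be its conormal bundle. Then
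$$\det N^\vee=K-K_R=T-3K,\qquad y(\det N^\vee)=-1,\qquad\nu(\det N^\vee)=6 .$$

Near a general point of $T$ we work on $S_1$. We put $t=x_1$ and use $w,x_2,x_3$ as a frame of $N^\vee$.

A nonzero modular form has a constant order $e$ along the local branches of $R$. Its leading term is a nonzero section of $\operatorname{Sym}^eN^\vee\otimes(k\lambda-b\delta')$. The form has order $e$ on all three $S_j$. So each monomial $w^ix_1^{n_1}x_2^{n_2}x_3^{n_3}$ in its expansion satisfies $i+n_j+n_l\ge e$ for $j\ne l$. For the leading monomials along $S_1$ we have $i+n_2+n_3=e$, and therefore
$$n_1\ge\max(n_2,n_3). \tag{3.1}$$

Call a section of $\operatorname{Sym}^eN^\vee\otimes\mathcal L$ *admissible* if the coefficient of $w^ix_2^{n_2}x_3^{n_3}$ vanishes on $T$ to order at least $(n_2+n_3)/2$. Equivalently, it is a polynomial in $w$ and $\sqrt t\,N^\vee$ with coefficients regular in $(\sqrt t,s)$. The condition is thus the same in any frame one of whose members restricts to $w$ on $T$. By (3.1), leading terms of modular forms are admissible.

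## 4. Semistability of the conormal bundle

Let $S\subset N^\vee$ be a saturated subsheaf of rank $r=1$ or $2$. After shrinking $R$ in codimension two, it is a subbundle. Put $\epsilon_S=1$ if $w\in S|_T$ at a general point of $\mathcal H$, and $\epsilon_S=0$ otherwise. Define
$$y_S=y(\det S),\qquad n_S=2r-\nu(\det S),\qquad \mu(S)=\det S+rK-\tfrac12(r-\epsilon_S)T .$$
By (P4), $n_S\ge0$. Also $\nu(\mu(S))=-n_S$ and $y(\mu(S))=y_S+\epsilon_S$.

**Lemma 4.1.** *One has $\varphi(\mu(S))\le0$, that is, $3(y_S+\epsilon_S)\le n_S$.*

*Proof.* The determinant of quadrics is a form of degree six on $N^\vee$ with values in $2\lambda$. Its generic zero locus is a smooth sextic by (P4). Over $T$, the form and its first derivatives vanish at $w$, by Proposition 3.1(2).

Put $z_S=y_S-n_S/44$. We write $L$ for subbundles of rank one and $U$ for those of rank two.

*Step 1: tangent lines.* Suppose $L$ lies on the sextic, with tangent line $U$. The derivative at $L$ gives a nonzero section of
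$$2\lambda-5L-(\det N^\vee-\det U)-\epsilon_LT.$$
By Lemma 2.2(1),
$$5z_L\le1+z_U-2\epsilon_L. \tag{4.1}$$

*Step 2: every $U$ has $z_U\le\frac14$.* The sextic restricts to a nonzero binary form on $U$. If this form has no root of multiplicity at least four, then one of its invariants is nonzero. A multiple of
$$\Delta_1=2\lambda-3\det U$$
is then effective, which gives $z_U\le0$.

Otherwise there is a unique root $L$ of multiplicity $j\ge4$. It is defined over $\mathbb C(R)$, and $U$ is the tangent line at $L$. Write the binary form as $l^j\rho$, where $l:U\to U/L$ is the projection. The value of $\rho$ on $L$ is a nonzero section of
$$\Delta_2=2\lambda+(2j-6)L-j\det U .$$
Thus $jz_U\le(2j-6)z_L$. With (4.1) this gives $(3j+6)z_U\le2j-6$, so $z_U\le\frac14$.

*Step 3: every $L$ satisfies*
$$z_L\le\tfrac14-\tfrac25\epsilon_L. \tag{4.2}$$
If $L$ lies on the sextic, this follows from Steps 1 and 2. Otherwise $2\lambda-6L-\epsilon_LT$ is effective, which gives the stronger bound $z_L\le-\epsilon_L/3$.

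*Step 4: rounding.* In all cases, the integer $y_S+\epsilon_S$ is at most $\frac54+n_S/44$. This proves the lemma when $n_S\ge3$. When $n_S\le2$, Steps 2 and 3 give $y_S+\epsilon_S\le0$, except possibly in the case
$$S=U,\qquad \epsilon_U=1,\qquad y_U=0,\qquad n_U\le2 .$$

*Step 5: this case does not occur.* Suppose that a multiple of $\Delta_1$ is effective. We have $y(\Delta_1)=0$ and $\nu(\Delta_1)=3n_U\le6$. By Lemma 2.1, $a(\Delta_1)\equiv2\pmod 3$, so $a(\Delta_1)\ge2$. This contradicts Lemma 2.2(2).

So there is a root $L$ of multiplicity $j\ge4$. Then
$$y(\Delta_2)=(2j-6)y_L,\qquad 0\le\nu(\Delta_2)=jn_U-(2j-6)n_L\le12 .$$
Hence $n_L\le4$, and $y_L\ge0$ by Lemma 2.2(4). Now (4.2) forces $y_L=\epsilon_L=0$. By Lemma 2.2(4) again, $\rho$ does not vanish identically over $T$.

Over $T$, the form $l^j\rho$ has a multiple root at $w$, and $l(w)\ne0$. Therefore $j=4$, and the discriminant of the quadratic form $\rho$ vanishes on $T$. This discriminant is a section of $4\lambda+8L-10\det U$. That class has $y=0$ and $\nu=10n_U-8n_L\le20$. By Lemma 2.2(4), the discriminant is identically zero.

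So $\rho$ has a double root $L'$, with $\epsilon_{L'}=1$. Dividing $\rho$ by the square of $U\to U/L'$ gives a nonzero section of
$$\Delta_3=2\lambda+4L+2L'-6\det U .$$
Here $0\le\nu(\Delta_3)=6n_U-4n_L-2n_{L'}\le12$, so $n_{L'}\le6$. By (4.2), $y_{L'}\le-\frac3{20}+\frac6{44}<0$. Thus $y(\Delta_3)=2y_{L'}<0$, contradicting Lemma 2.2(4). ∎

We pass to symmetric powers by the method of Ramanan and Ramanathan.

**Proposition 4.2.** *Suppose $\operatorname{Sym}^eN^\vee\otimes\mathcal L$ has a nonzero admissible section. Then*
$$\nu(\mathcal L-eK)\ge0\quad\text{and}\quad\varphi(\mathcal L-eK)\ge0.$$
*The same holds with $N^\vee$ replaced by $N^\vee/L$, if $\epsilon_L=1$ and $\mu(L)=0$. In that case admissibility means that all coefficients vanish on $T$ to order at least $e/2$.*

*Proof.* We use the following fact from invariant theory ([Ke], [RR, §1]). Let $p$ be a nonzero ternary form of degree $e$ over a field of characteristic zero. Then there exist:

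- a full flag defined over that field, with an adapted basis;
- a subspace containing $p$, spanned by monomials and stable under the Borel subgroup of the flag;
- a Borel semi-invariant polynomial $I$ on this subspace, homogeneous of some degree $d>0$, with $I(p)\ne0$ and with weight $(m_1,m_2,m_3)$ satisfying $m_1\ge m_2\ge m_3$.

Here the weight is the sum of the exponent vectors of the $d$ coefficients in any term of $I$. For semistable $p$, take an invariant. For unstable $p$, take Kempf's optimal flag and a semi-invariant of its Levi subgroup that is nonzero on the leading part of $p$. The analogous statement holds for binary forms.

Apply this to the given section over $\mathbb C(R)$. We obtain a flag $L\subset U\subset N^\vee$ with graded pieces $A_1,A_2,A_3$. The value $I(p)$ is a nonzero section of $d\mathcal L+\sum m_jA_j$.

Choose a local frame adapted to the flag whose $i$-th member restricts to $w$ on $T$. By admissibility, $I(p)$ vanishes on $T$ to order at least $\frac12\sum_{j\ne i}m_j$. Since $\sum m_j=de$ and $\det N^\vee=T-3K$, the class
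$$d(\mathcal L-eK)+(m_1-m_2)\mu(L)+(m_2-m_3)\mu(U)$$
is $\mathbb Q$-effective. Both $\nu$ and $\varphi$ are nonnegative on effective classes and nonpositive on $\mu(L)$ and $\mu(U)$. This proves the first claim.

For $N^\vee/L$, the same argument gives a $\mathbb Q$-effective class $d(\mathcal L-eK)+(m_2-m_3)\mu(U)$ with $m_2\ge m_3$. ∎

For a modular form of order $e$ along $R$, the proposition says that
$$22b-3k\le e\le 6k-41b. \tag{4.3}$$
The left inequality is [W, Thm. 3.1]. Together, the two inequalities already give $k\ge7b$.

## 5. The quadratic term of $F$

By (4.3), $F$ has order exactly two along $R$. Let $q\in H^0(\operatorname{Sym}^2N^\vee\otimes2K)$ be its leading term. By (3.1), near a general point of $T$,
$$q=\alpha w^2+t\,w(\gamma_2x_2+\gamma_3x_3)+\beta t\,x_2x_3+t^2(\theta_2x_2^2+\theta_3x_3^2), \tag{5.1}$$
with coefficients holomorphic in $(t,s)$. Hence
$$\det q=-\tfrac14\alpha\beta^2t^2+O(t^3). \tag{5.2}$$

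Let $f$ be a local equation of $E$. If $\alpha$ is a unit, Weierstrass preparation writes $f$ as a unit times $w^2+2Aw+A'$. The function $A$ vanishes on each $S_j$, because $f$ and $df$ do. We may therefore replace $w$ by $w+A$ and assume
$$f=w^2+h(x_1,x_2,x_3,s). \tag{5.3}$$

**Proposition 5.1.** *The divisor of $\det q$ is exactly $2T$. In particular, $\alpha$ and $\beta$ are units at a general point of $T$.*

*Proof.* We first exclude generic rank two and generic rank one.

*Rank two.* Then $q\in\operatorname{Sym}^2U\otimes2K$ for a rank two subbundle $U$. By admissibility, its discriminant shows that $2\mu(U)$ is effective. Lemmas 4.1 and 2.2(3) force $\mu(U)=0$.

If $\epsilon_U=1$, this says $T=2\det U+4K$. That is impossible by Lemma 2.1, since $a(T)=15$ is odd.

If $\epsilon_U=0$, then $\alpha$ vanishes on $T$. The form $q/t$ is then regular, and its discriminant has class $2\mu(U)=0$. So $q/t$ is everywhere nondegenerate as a binary form. Its two linear factors define an étale double cover of $R$. Over $T$ and modulo $w$, these factors are $x_2$ and $x_3$, by (5.1). The cover is therefore connected, by Proposition 3.1(3). This contradicts Lemma 2.3.

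*Rank one.* Then $q$ is a section of $2L+2K$ for a line subbundle $L$. As before, $2\mu(L)$ is effective and hence zero.

If $\epsilon_L=0$, then $q/t$ restricts on $T$ to a nonzero square that is not proportional to $w^2$. This contradicts (5.1). So $\epsilon_L=1$, the form $q$ vanishes nowhere, and $\alpha$ is a unit.

At each point of $R$, choose a vector field $v$ on $\mathscr A$ that pairs nontrivially with $L$. The hypersurface $v(f)=0$ is smooth and contains the branch of $R$. Let $m$ be the order of $f$ along the branch inside this hypersurface. Its leading term lies in $\operatorname{Sym}^m(N^\vee/L)\otimes2K$.

This term is independent of the choices. Indeed, the Morse lemma with parameters gives $f=w^2+h$, where $h$ is independent of $w$ and has some order $m'\ge3$ along the branch. We have $h\ne0$ because $E$ is reduced. For any $v$ and any unit $u$, the function $w$ has order at least $m'-1$ on the hypersurface $v(uf)=0$. Since $2m'-2>m'$, we get $m=m'$, and the leading term is that of $h$.

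So $m\ge3$ is constant on $R$, and we obtain a nonzero global section. In (5.3), the function $h$ has order $m$ along all three $S_j$. The argument for (3.1) shows that the section is admissible. Proposition 4.2 now gives $0\le\varphi((2-m)K)=2-m$, a contradiction.

Thus $\det q$ is a nonzero section of $2\det N^\vee+6K=2T$. By (5.2), its divisor contains $2T$. The residual divisor has class zero, so it is empty by Lemma 2.2(3). ∎

**Proof of Theorem B.** The Prym map is an immersion on the whole stack of smooth non-tetragonal Prym curves. On this stack $\det q$ has no zeros in codimension one, and hence no zeros at all.

Let $\mathcal U$ be the local deformation space of $(C,\eta)$, embedded in the Siegel space. By the Morse lemma with parameters, the locus $\{F=dF=0\}$ coincides with $P(\mathcal U)$ near the period point.

Suppose $(C',\eta')$ has the same Prym variety. Lift the period map of its deformation space $\mathcal U'$ through the same period point. The image lies in $\{F=dF=0\}$. So there is a map of germs $\vartheta:\mathcal U'\to\mathcal U$ with $P\vartheta=P$. By generic injectivity [FS], a general $u\in\mathcal U'$ and its image $\vartheta(u)$ define the same point of $\mathcal R_7$. Since $\mathcal R_7$ is separated, $(C',\eta')\cong(C,\eta)$. ∎

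*Remark.* Izadi and Lange [IL] state that the tetragonal construction preserves the polarized Prym variety over a base curve of any genus, and they apply this in large genus. In genus seven, Theorem B would then force the curves concerned to be tetragonal. We do not use their statement. Over a base of positive genus our lattice argument gives only an isogeny. We could not justify the step in [IL] where an isogeny that multiplies the polarization by four is inferred to be divisible by two.

## 6. A conic bundle and the proof of Theorem A

Let $\mathcal N\subset N^\vee$ be the image of $q:N\otimes(-2K)\to N^\vee$. Then $\det\mathcal N=-3K-T$.

In the coordinates (5.3), the bundle $\mathcal N$ has the frame $w$, $u_2=tx_2$, $u_3=tx_3$. In this frame,
$$tq=\beta u_2u_3+t\,(w^2+\theta_2u_2^2+\theta_3u_3^2). \tag{6.1}$$
Thus $q'=tq$ is a nowhere vanishing section of $\operatorname{Sym}^2\mathcal N\otimes(2K+T)$.

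Put $\mathcal B=\operatorname{Sym}\mathcal N/(q')$. Its graded pieces are locally free. It is a subalgebra of $\operatorname{Sym}N^\vee/(q)$, and the two algebras agree off $T$. Let
$$\pi:\mathcal C=\operatorname{Proj}\mathcal B\to R,\qquad \xi=\mathcal O_{\mathcal C}(1).$$
This is a conic bundle with smooth total space. Its singular fibres are the line pairs $u_2u_3=0$ over $T$. By Proposition 3.1(3), monodromy interchanges the two lines, so $\pi^{-1}(T)$ is irreducible.

In $\mathbb P(\mathcal N)$, the conic bundle has class $2\xi+2K+T$. Adjunction and the projective bundle formula give
$$\omega:=\omega_{\mathcal C/R}=-\xi-K,\qquad \pi_*(\xi^2)=-4K-T,\qquad\pi_*(\omega^2)=-T. \tag{6.2}$$

**Lemma 6.1.** *If $F\nmid G$, then $e\xi+\pi^*(k\lambda-b\delta')$ is effective on $\mathcal C$ for some integer $e\ge0$.*

*Proof.* Let $g$ be a local expression for $G$ as a section of $k\lambda-bD$. Let $I$ be the ideal of a branch of $R$. The associated graded algebra of $\mathcal O/(f)$ for the $I$-adic filtration is $\operatorname{Sym}N^\vee/(q)$.

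Since $E$ is prime and reduced, the germ of $g$ in $\mathcal O/(f)$ is nonzero. So it has a finite $I$-adic order $e$. The graded pieces are locally free on $R$, so $e$ is locally constant, and hence constant. The leading terms glue to a nonzero section of
$$\bigl(\operatorname{Sym}N^\vee/(q)\bigr)_e\otimes(k\lambda-b\delta').$$
It remains to check, at a general point of $T$, that this section lies in $\mathcal B_e\otimes(k\lambda-b\delta')$.

Using (5.3), write $g\equiv g_0+wg_1\pmod f$, with $g_0$ and $g_1$ independent of $w$. The graded algebra is free with basis $1,w$ over the polynomials in the other two normal coordinates. Therefore the order of $g$ modulo $f$ along $S_j$ is
$$\min\bigl(\operatorname{ord}_{S_j}g_0,\ 1+\operatorname{ord}_{S_j}g_1\bigr).$$
This equals $e$ for each $j=1,2,3$. So the leading monomials of $g_0+wg_1$ along $S_1$ satisfy (3.1).

Each such monomial is a product of factors $t$, $w$, $u_2$, $u_3$ and $tx_2x_3$. Modulo $q$,
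$$tx_2x_3=-\beta^{-1}\bigl(w^2+\theta_2u_2^2+\theta_3u_3^2\bigr)\in\mathcal B_2 .$$
This proves the lemma. ∎

Every divisor on $\mathcal C$ has equal degrees on the two lines of a singular fibre, because monodromy interchanges them. So it has even degree $2e$ on the fibres of $\pi$. Adding $e\omega$ makes it trivial on the generic conic. All vertical prime divisors are pullbacks from $R$.

Hence every divisor class on $\mathcal C$ has the form $-e\omega+\pi^*\Lambda$, where $e\in\mathbb Z$ and $\Lambda$ is a line bundle on $R$. Define the linear functional
$$\Phi(-e\omega+\pi^*\Lambda)=3\nu(\Lambda)+4y(\Lambda)-2e .$$

**Proposition 6.2.** *$\Phi$ is nonnegative on effective divisors.*

*Proof.* It suffices to treat a prime divisor $\Gamma$ of class $-e\omega+\pi^*\Lambda$. Write $y=y(\Lambda)$ and $\nu=\nu(\Lambda)$. Both are integers by Lemma 2.1. If $\Gamma$ is vertical, then $e=0$ and $\Lambda$ is effective, so Lemma 2.2(1) applies.

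Suppose $e\ge1$. After shrinking $R$ in codimension two, the map $\Gamma\to R$ is finite, flat and generically étale of degree $2e$. Its different is a section of $(\omega+\Gamma)|_\Gamma$. It vanishes exactly where the map is not étale. By (6.2), its pushforward is an effective divisor $\Delta$ of class
$$\Delta=\pi_*\bigl(\Gamma\cdot(\Gamma+\omega)\bigr)=(4e-2)\Lambda-e(e-1)T .$$
Lemma 2.2(1) gives $\nu\ge0$ and
$$4y-2e\ \ge\ -\frac{2e}{2e-1}-\frac{\nu}{11}. \tag{6.3}$$
There are three cases.

- If $\nu\ge1$, then $\Phi(\Gamma)\ge\frac{32}{11}\nu-2>0$.
- If $\nu=0$ and $e\ge2$, then $\Phi(\Gamma)=4y-2e$ is an even integer. It exceeds $-2$ by (6.3), so it is nonnegative.
- If $\nu=0$ and $e=1$, then $\Gamma\to R$ is an irreducible double cover. By Lemma 2.3 it is ramified, so $\Delta\ne0$. As $\Delta$ has class $2\Lambda$, Lemma 2.2(3) gives $y\ge1$. Hence $\Phi(\Gamma)\ge2$. ∎

**Proof of Theorem A.** Suppose $F\nmid G$. By Lemma 6.1 and (6.2), the class $-e\omega+\pi^*\Lambda$ is effective for $\Lambda=k\lambda-b\delta'-eK$. We have
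$$\nu(\Lambda)=6k-44b+2e,\qquad y(\Lambda)=b-e .$$
Proposition 6.2 gives
$$0\le3(6k-44b+2e)+4(b-e)-2e=2(9k-64b).$$

For arbitrary $G$, write $G=F^jG'$ with $F\nmid G'$. The form $G'$ has weight $k-14j$ and order $b-2j$. The inequality for $G'$ reads $2j\ge64b-9k$.

Finally, a linear system without fixed components has a member that does not contain $E$. Hence $\sigma\ge64/9$. ∎

**Proof of the Corollary.** If $m>9\ell$, then $9(7m+\ell)<64m$. So every element of $M_{7m+\ell}[m]$ is divisible by $F$. This proves (1).

For (2), let $B_m$ be the space of weight zero quotients $G/F^r$ with a pole of order at most $m$ along $D$. By [W, §10], $Y=\operatorname{Proj}\bigoplus_m B_{dm}$ for sufficiently divisible $d$.

Write an element of $B_m$ as $G/F^r$ with $r\ge0$ minimal. If $r>0$, then $F\nmid G$. Theorem A gives $9\cdot14r\ge64(2r-m)$, that is, $r\le32m$. Thus
$$B_m=F^{-32m}M_{448m}[63m].$$
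So $\bigoplus_m B_{dm}$ is a Veronese subring of $\bigoplus_n M_{64n}[9n]$, and the two rings have the same Proj. ∎
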